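\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\BR}{\bar{\mathbb{R}}}
\DeclareMathOperator{\clconv}{cl\,conv}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normq}[1]{\|#1\|^2}
\newcommand{\tos}{\rightrightarrows}

\newtheorem{theorem}{Theorem}[section]

\title{A short proof that type MA is type NI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Marques Alves and Svaiter proved that a maximal monotone operator in a
  real Banach space is of type NI exactly when one function in its
  Fitzpatrick family, or equivalently every such function, has a conjugate
  above the duality product.

  We give a short proof of their theorem in its full form. Earlier proofs
  reach the graph of the operator through a Cauchy sequence whose steps have
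  to be constructed and estimated. We replace that construction by one
  observation: when Ekeland's principle is applied to the square root of the
  gap between the function and the duality product, the resulting point
  already lies in the graph.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space, regarded as a subspace of $X^{**}$.
We give $Z=X\times X^*$ the norm $(\normq{x}+\normq{x^*})^{1/2}$. Its dual is
$Z^*=X^*\times X^{**}$, with the analogous norm and the pairing
\[
  \inner{(x,x^*)}{(y^*,y^{**})}=\inner{x}{y^*}+\inner{x^*}{y^{**}}.
\]
The duality products on $Z$ and $Z^*$ are written
\[
  \pi(x,x^*)=\inner{x}{x^*},\qquad \pi_*(y^*,y^{**})=\inner{y^*}{y^{**}}.
\]
The functions
\[
  r=\pi+\tfrac12\normq{\cdot},\qquad r_*=\pi_*+\tfrac12\normq{\cdot}
\]
are nonnegative, and Lipschitz on bounded sets. For $a=(x,x^*)\in Z$ put
$\hat a=(x^*,x)\in Z^*$. Then
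\begin{equation}
  \label{eq:expand}
  \pi_*(w-\hat a)=\pi_*(w)-\inner{a}{w}+\pi(a),\qquad \forall w\in Z^*.
\end{equation}
A function $f:Z\to\BR$ has \emph{conjugate}
$f^*(w)=\sup_{z\in Z}[\inner{z}{w}-f(z)]$. Its greatest lower semicontinuous
convex minorant, $\clconv f$, has the same conjugate. The function $\delta_A$
equals $0$ on the set $A$ and $+\infty$ elsewhere.

We identify an operator $T:X\tos X^*$ with its graph in $Z$. It is
\emph{monotone} when $\pi(a-b)\geq0$ for all $a,b\in T$, and \emph{maximal
monotone} when, in addition, it has no proper monotone extension. The
\emph{Fitzpatrick family} of a maximal monotone $T$ is
\[
  \F_T=\{h:Z\to\BR \mid h \text{ convex and lower semicontinuous},\
  h\geq\pi,\ h=\pi \text{ on } T\}.
\]
Fitzpatrick~\cite{Fitz} showed that $T=\{h=\pi\}$ for each $h\in\F_T$, and
Burachik and Svaiter~\cite{BS} that
\[
  \mathcal{S}_T=\clconv(\pi+\delta_T)
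\]
is the largest element of $\F_T$.\footnote{Both facts are elementary. If
$h=\pi$ at $a$ and at $b$, then
$\pi(a-b)=2\pi(a)+2\pi(b)-4\pi(\frac{a+b}2)\geq 2h(a)+2h(b)-4h(\frac{a+b}2)\geq0$,
so $\{h=\pi\}$ is a monotone extension of $T$. Next,
$z\mapsto\pi(z)-\inf_{a\in T}\pi(z-a)$ is a supremum of continuous affine
functions, and lies in $\F_T$ by maximal monotonicity. Thus
$\F_T\neq\emptyset$, and each $h\in\F_T$ satisfies
$\pi\leq h\leq\mathcal{S}_T\leq\pi+\delta_T$.}

Following Mart\'inez-Legaz and Svaiter~\cite{MLS}, for $h:Z\to\BR$ and
$a\in Z$ we set
\begin{equation}
  \label{eq:ha}
  h_a(z)=h(a+z)-\inner{z}{\hat a}-\pi(a)=(h-\pi)(a+z)+\pi(z).
\end{equation}
The first expression shows that $h_a$ is convex whenever $h$ is. Let
\begin{equation}
  \label{eq:m}
  m_h(a)=\inf_{z\in Z}\big[h_a(z)+\tfrac12\normq{z}\big]
        =\inf_{z\in Z}\big[(h-\pi)(z)+r(z-a)\big].
\end{equation}
In this notation, the \emph{auxiliary condition} of Marques Alves and
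Svaiter~\cite{MAS08,MAS09} reads $m_h\equiv0$.

An operator $T$ is of \emph{type MA}~\cite{MAS09} if it is maximal monotone
and $h^*\geq\pi_*$ for some $h\in\F_T$. It is of \emph{type NI}, a notion due
to Simons~\cite{SimNI}, if it is maximal monotone and
\[
  \inf_{a\in T}\pi_*(w-\hat a)\leq0,\qquad\forall w\in Z^*.
\]
Voisei and Z\u{a}linescu~\cite{VZ} observed that type NI implies type MA.
Marques Alves and Svaiter~\cite{MAS09} proved the converse.

The difficulty in the converse is to find a point of $T$ near a point where
$h-\pi$ is small. In~\cite{MAS09} this is done by the restricted
Br\o ndsted--Rockafellar property~\cite[Theorem 3.4]{MAS08}. Shorter arguments
for this step were given by Voisei and Z\u{a}linescu~\cite{VZ}, and by Simons
in \cite{SimDen}, \cite[Theorem 4.4]{SimSA} and \cite[Theorem 5.2]{SimFaces}.
All of them use the auxiliary condition along an inductively defined sequence
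of points. They bound the length of each step by a separate estimate, choose
tolerances which make the lengths summable, and pass to the limit. In the
introduction of~\cite{SimDen}, Simons speculated that this argument is
related to Ekeland's variational principle.

We show that the principle makes the step estimate, the induction and the
tolerances unnecessary. If $b$ is an Ekeland point of $\sqrt{h-\pi}$ with
slope $\frac12$, then the convexity of $h$ alone gives
\[
  (h-\pi)(b)\leq 2\,m_h(b).
\]
So the auxiliary condition at the single point $b$ puts $b$ in $T$.
Completeness enters only through Ekeland's principle, which holds in any
complete metric space and involves no convexity, duality or monotonicity.

To our knowledge this argument is new; the other ingredients are not.
Ekeland's principle is a standard source of error bounds, including nonlinear
ones~\cite{AC,CM}, and the bound it yields here,
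$\operatorname{dist}(\cdot,T)\leq2\sqrt{h-\pi}$, is that of~\cite{VZ}. Moving
a minimizing sequence onto $T$, and expressing type NI through
$\mathcal{S}_T$, are done as in~\cite{MAS08,MAS09}. Our proof of
Theorem~\ref{th:1} combines a duality formula from~\cite{VZ} with a
computation from~\cite{MAS09}, much as in \cite[Section 5]{SimDen}.

These are the two theorems of~\cite{MAS09} that we prove.

\begin{theorem}
  \label{th:1}
  For any real Banach space $X$ and any convex $h:X\times X^*\to\BR$,
  \[
    h\geq\pi\ \text{ and }\ h^*\geq\pi_*
    \quad\iff\quad m_h\equiv0 .
  \]
\end{theorem}

\begin{theorem}
  \label{th:2}
  For any real Banach space $X$ and any $T:X\tos X^*$, these five statements
  are equivalent:
  \begin{enumerate}
  \item $T$ is of type \emph{MA};
  \item $T$ is maximal monotone and $h^*\geq\pi_*$ for every $h\in\F_T$;
  \item $T$ is maximal monotone and $m_h\equiv0$ for some $h\in\F_T$;
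  \item $T$ is maximal monotone and $m_h\equiv0$ for every $h\in\F_T$;
  \item $T$ is of type \emph{NI}.
  \end{enumerate}
\end{theorem}

\section{Proof of the main results}

We use two classical theorems, in the following forms.

\medskip\noindent
\emph{Fenchel duality}~\cite{Rock}. If $f:Z\to(-\infty,+\infty]$ is proper and
convex, whether or not it is lower semicontinuous, then
\[
  \inf_Z\big(f+\tfrac12\normq{\cdot}\big)
  =-\inf_{Z^*}\big(f^*+\tfrac12\normq{\cdot}\big).
\]

\noindent
\emph{Ekeland's principle}~\cite{Eke}. If $\phi:Z\to[0,+\infty]$ is lower
semicontinuous and $\phi(z)<\infty$, then there is $b\in Z$ with
$\norm{b-z}\leq2\phi(z)$ such that
\begin{equation}
  \label{eq:eke}
  \phi(b)<\infty\quad\text{and}\quad
  \phi(b+u)\geq\phi(b)-\tfrac12\norm{u},\qquad\forall u\in Z.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:1}]
  Both conditions fail if $h\equiv+\infty$ or if $h$ takes the value
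  $-\infty$, so let $h$ be proper. Since $r\geq0=r(0)$, formula~\eqref{eq:m}
  shows that $h\geq\pi$ if and only if $m_h\geq0$. It remains to show that
  $h^*\geq\pi_*$ if and only if $m_h\leq0$.

  By~\eqref{eq:ha} and~\eqref{eq:expand},
  \[
    (h_a)^*(w-\hat a)=h^*(w)-\inner{a}{w}+\pi(a)
    =(h^*-\pi_*)(w)+\pi_*(w-\hat a).
  \]
  Fenchel duality for $h_a$ therefore gives
  \begin{equation}
    \label{eq:dual}
    -m_h(a)=\inf_{w\in Z^*}\big[(h^*-\pi_*)(w)+r_*(w-\hat a)\big].
  \end{equation}
  For each $w=(y^*,y^{**})$, taking $a=(0,y^*-u^*)$ shows that
  \[
    0\leq\inf_{a\in Z}r_*(w-\hat a)\leq\inf_{u^*\in X^*}
    \big[\inner{u^*}{y^{**}}+\tfrac12\normq{u^*}+\tfrac12\normq{y^{**}}\big]=0.
  \]
  Hence the infimum over $a$ in~\eqref{eq:dual} yields
  $\inf_Z(-m_h)=\inf_{Z^*}(h^*-\pi_*)$, which is what was needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
  Each item includes the maximal monotonicity of $T$, so we assume it.
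  Theorem~\ref{th:1} gives $1\Leftrightarrow3$ and $2\Leftrightarrow4$. Since
  $\mathcal{S}_T$ is the largest element of $\F_T$, item 2 is equivalent to
  $\mathcal{S}_T^*\geq\pi_*$, and it implies item 1. By~\eqref{eq:expand},
  \[
    \pi_*(w)-\mathcal{S}_T^*(w)=\pi_*(w)-(\pi+\delta_T)^*(w)
    =\inf_{a\in T}\pi_*(w-\hat a),
  \]
  so $2\Leftrightarrow5$. Only $3\Rightarrow4$ is left.

  Let $h\in\F_T$ satisfy $m_h\equiv0$. The function $\phi=\sqrt{h-\pi}$ is
  lower semicontinuous and vanishes exactly on $T$. We claim that
  \emph{every point $b$ satisfying~\eqref{eq:eke} belongs to $T$.}

  Put $s=\phi(b)$, so that $h_b(0)=s^2$, and let $u\in Z$ and $0<t<1$. The
  convexity of $h_b$, the inequality $\phi^2-s^2\geq2s(\phi-s)$
  and~\eqref{eq:eke} give, whenever $h_b(u)<\infty$,
  \[
    h_b(u)-s^2\;\geq\;\frac{h_b(tu)-s^2}{t}
    \;=\;\frac{\phi(b+tu)^2-s^2}{t}+t\,\pi(u)
    \;\geq\;-s\norm{u}+t\,\pi(u).
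  \]
  Letting $t\to0$, we get $h_b(u)\geq s^2-s\norm{u}$ for all $u\in Z$. Thus
  \[
    0=m_h(b)\geq\inf_{u\in Z}\big[s^2-s\norm{u}+\tfrac12\normq{u}\big]
    \geq\tfrac12s^2 .
  \]
  So $s=0$, and the claim is proved.

  Now fix $g\in\F_T$ and $a\in Z$. As $m_h(a)=0$, there are $z_n\in Z$ with
  \[
    \phi(z_n)^2+r(z_n-a)=h_a(z_n-a)+\tfrac12\normq{z_n-a}<1/n^2 .
  \]
  In particular $\phi(z_n)<1/n$ and $r(z_n-a)\to0$. The sequence $(z_n)$ is
  bounded, because the proper lower semicontinuous convex function $h_a$ has
  a continuous affine minorant. Ekeland's principle and the claim provide
  $b_n\in T$ with $\norm{b_n-z_n}\leq2/n$. Since $r$ is Lipschitz on bounded
  sets, $r(b_n-a)\to0$. Finally $g\geq\pi$ and $g(b_n)=\pi(b_n)$,
  so~\eqref{eq:m} gives
  \[
    0\leq m_g(a)\leq r(b_n-a)\to0 .
  \]
  Hence $m_g\equiv0$, which is item 4.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
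D.~Az\'e and J.-N. Corvellec.
Characterizations of error bounds for lower semicontinuous functions on metric
spaces.
\emph{ESAIM Control Optim. Calc. Var.} 10 (2004), 409--425.

\bibitem{BS}
R.~S. Burachik and B.~F. Svaiter.
Maximal monotone operators, convex functions and a special family of
enlargements.
\emph{Set-Valued Anal.} 10 (2002), 297--316.

\bibitem{CM}
J.-N. Corvellec and V.~V. Motreanu.
Nonlinear error bounds for lower semicontinuous functions on metric spaces.
\emph{Math. Program.} 114 (2008), 291--319.

\bibitem{Eke}
I.~Ekeland.
On the variational principle.
\emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{Fitz}
S.~Fitzpatrick.
Representing monotone operators by convex functions.
\emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988), 59--65.

\bibitem{MAS08}
M.~Marques Alves and B.~F. Svaiter.
Br\o ndsted--Rockafellar property and maximality of monotone operators
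representable by convex functions in non-reflexive Banach spaces.
\emph{J. Convex Anal.} 15 (2008), 693--706. arXiv:0802.1895.

\bibitem{MAS09}
M.~Marques Alves and B.~F. Svaiter.
A new old class of maximal monotone operators.
\emph{J. Convex Anal.} 16 (2009), 881--890. arXiv:0805.4597.

\bibitem{MLS}
J.-E. Mart\'inez-Legaz and B.~F. Svaiter.
Monotone operators representable by l.s.c.\ convex functions.
\emph{Set-Valued Anal.} 13 (2005), 21--46.

\bibitem{Rock}
R.~T. Rockafellar.
Extension of Fenchel's duality theorem for convex functions.
\emph{Duke Math. J.} 33 (1966), 81--89.

\bibitem{SimNI}
S.~Simons.
The range of a monotone operator.
\emph{J. Math. Anal. Appl.} 199 (1996), 176--201.

\bibitem{SimDen}
S.~Simons.
``Densities'' and maximal monotonicity.
\emph{J. Convex Anal.} 23 (2016), 1017--1050. arXiv:1407.1100.

\bibitem{SimSA}
S.~Simons.
A stand-alone analysis of quasidensity.
arXiv:1907.07278, 2019.

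\bibitem{SimFaces}
S.~Simons.
Faces of quasidensity.
arXiv:2407.00479, 2024.

\bibitem{VZ}
M.~D. Voisei and C.~Z\u{a}linescu.
Strongly-representable monotone operators.
\emph{J. Convex Anal.} 16 (2009), 1011--1033. arXiv:0802.3640.

\end{thebibliography}

\end{document}
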